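\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{Tutte paths in linear time by two sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biedl and Kindermann showed that a Tutte path with prescribed exterior ends
and a prescribed exterior edge can be found in linear time. We give a short
proof of their theorem, including its distinct interior representatives and
its time bound in terms of the faces that meet the path. The algorithm works
directly on 2-connected plane graphs and never modifies the graph. It has one
operation, used twice in each recursive call: walk around what remains after
deleting a path, and recurse in the blocks that are found. The subproblems
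overlap, but we show that no angle of the graph is scanned more than four times.
\end{abstract}

\section{Introduction}

A 2-connected planar graph need not have a Hamiltonian path, but it always has
a path that misses only pieces attached to it at three or fewer vertices. These
\emph{Tutte paths} (defined below) underlie many results on long cycles in
planar graphs. The basic existence statement is the following.

\begin{theorem}[Tutte \cite{Tutte77}]\label{thm:tutte}
For any two distinct exterior vertices $x,y$ and any exterior edge $\alpha$ of
a 2-connected plane graph, some Tutte path from $x$ to $y$ contains $\alpha$.
\end{theorem}

Thomassen \cite{Tho83} gave a shorter proof of a stronger statement, and Ozeki
\cite{Oze14} shortened it again. Thomassen's induction is applied to
overlapping subgraphs, and this has been regarded as the main obstacle to an
efficient algorithm; see \cite{SS18b}. Linear time was reached for 4-connected
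triangulations by Asano, Kikuchi and Saito \cite{AKS84}, and for all
4-connected planar graphs by Chiba and Nishizeki \cite{CN89}. Schmid and
Schmidt \cite{SS18a,SS18b} obtained quadratic time for 3-connected and then for
2-connected graphs, by making the subproblems essentially disjoint.

Biedl and Kindermann \cite{BK19} finally achieved linear time. They pass to
3-connected components with an SPQR-tree. They then prove two lemmas
simultaneously, by a case analysis of cutting pairs and ``necklaces'' that
inserts virtual edges. For the running time they maintain three families of
incidence lists, whose updates are verified case by case.

This paper proves their theorem without any of these tools. We return to
Thomassen's construction: delete one side of the outer cycle, find a path
through the blocks along the opposite side, and then reroute the deleted side.
Two observations make this work. First, the rerouting can be done by the same
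operation as the first step, which we call a \emph{sweep}. Second, the overlap
need not be removed, because a sweep only looks at faces that touch the final
path.

Besides Thomassen's construction, we borrow three ideas. Prescribing an edge
where the neighborhoods of two deleted vertices meet is a standard device; see
\cite{TY94,WY20}. Distinct representatives for the missed pieces go back to
Gao, Richter and Yu \cite{GRY95}. Paying for the scan of a face with a new
incidence between that face and a side is an idea of \cite{BK19}. No result of
these papers is used in the proof, which also reproves Theorem~\ref{thm:tutte}.

\subsection{Preliminaries}

Throughout, $G$ is a simple 2-connected plane graph with $n$ vertices. Vertices
and edges on the outer cycle are \emph{exterior}; all others are
\emph{interior}. The \emph{disk} of a cycle is the subgraph on or inside it. We
use the standard facts that every face of $G$ is bounded by a cycle and that
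every disk is 2-connected. The \emph{inner} vertices of a path are those other
than its ends, and $T[a,b]$ is the subpath of $T$ between $a$ and $b$.

\paragraph{Tutte paths.}
For a path $P$, a \emph{$P$-bridge} is a component of $G-V(P)$. Its
\emph{attachment points} are its neighbors on $P$. It is \emph{exterior} if it
contains an exterior vertex, or equivalently is incident to an exterior edge.
We call $P$ a \emph{Tutte path} if all $P$-bridges have at most three
attachment points and the exterior ones have at most two. A \emph{system of
representatives} for a set of $P$-bridges assigns to each of them one of its
attachment points, injectively. We write $F(P)$ for the set of interior faces
that contain a vertex of $P$.

\paragraph{Corners and sides.}
\emph{Corners} are vertices $x,u,w,y$ that occur in this order (in either
direction) on the outer cycle, where $x\ne y$ and $\alpha=uw$ is an edge of
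that cycle. We allow $x=u$ and $w=y$. The rest of the cycle consists of three
\emph{sides}: the \emph{left side} $L$ from $u$ to $x$, the \emph{top side} $T$
from $x$ to $y$, and the \emph{right side} $R$ from $w$ to $y$. Following
\cite{BK19}, $G$ is \emph{corner-3-connected} if adding a new vertex adjacent
to the corners makes it 3-connected.

A \emph{good path} is a Tutte path from $x$ to $y$ through $\alpha$, together
with a system of interior representatives for the bridges that have three
attachment points.

\paragraph{The result.}
The input consists of the cyclic order of edges at each vertex and of the outer
cycle, stored as an array in which each exterior vertex knows its position.

\begin{theorem}\label{thm:main}
Let $G$ be a 2-connected plane graph with corners $x,u,w,y$.
\begin{enumerate}[label=(\alph*)]
\item $G$ has a good path.
\item If $G$ is corner-3-connected, then it has a Tutte path from $x$ to $y$
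through $\alpha$ that visits all exterior vertices, with a system of interior
representatives for all of its bridges.
\item If $G$ is corner-3-connected and $wy$ and $yx$ are edges, then it has a
Tutte path from $x$ to $y$ through $\alpha$ and $wy$ that visits all exterior
vertices, with a system of representatives for all of its bridges. Each
representative is interior or $y$, and a bridge represented by $y$ also has $w$
as an attachment point.
\end{enumerate}
In each case the path $P$ and its representatives can be found in time
$O(\sum_{f\in F(P)}\deg(f))$, and hence in time $O(n)$.
\end{theorem}

Part (a) contains Theorem~\ref{thm:tutte}. Parts (b) and (c) are the
$T_{\rm int}$-paths and $T_{\rm end}$-paths of \cite{BK19}. If the array for
the outer cycle is not supplied, one walk around that cycle builds it. This
always takes $O(n)$ time, and in (b) and (c) it is within the refined bound,
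since $P$ visits all exterior vertices.

\subsection{From 2-connected to 3-connected}\label{sec:c3c}

Let $G$ be corner-3-connected and let $P$ be a Tutte path through all corners.
The attachment points of a $P$-bridge separate it from the vertex added at the
corners, so there are exactly three of them. In particular no $P$-bridge is
exterior, and $P$ visits all exterior vertices. Thus every good path satisfies
(b). Part (c) will come from omitting one step of the construction for (a).

\section{Tutte paths in 2-connected planar graphs}

A \emph{frame} is the disk $H$ of a cycle $C$ of $G$, with corners $x,u,w,y$ on
$C$. Terms such as exterior, side and good path are applied to a frame by
regarding $H$ as the whole graph.

Suppose $P$ is a good path of a frame. A \emph{gap} is a component of $C-V(P)$,
and its \emph{ends} are the two vertices of $P$ next to it on $C$. Each gap
lies within one side, because $P$ visits all corners. An exterior $P$-bridge
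contains a gap, and the ends of this gap are its only attachment points. It
contains no second gap, since two gaps with the same ends would leave no room
for $\alpha$ on $C$.

\subsection{Sweeping a side}

Fix a frame. A \emph{sweep} is given a side $S\in\{L,R\}$ and a path $Q$ in
$H-V(S)$ that joins the ends of the other one of $L,R$. Let $s$ be the end of
$S$ on $\alpha$, and $t$ its end on $T$. Let $K$ be the component of $H-V(Q)$
that contains $S$. An edge between $K$ and $Q$ is a \emph{spoke}. See
Figure~\ref{fig:sweep}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.3,yscale=.95]
\filldraw[fill=black!12] (5,0)--(3.6,.5)--(3.6,1.2)--(5,1.6)--cycle;
\filldraw[fill=black!12] (5,1.6)--(3,2.1)--(2.8,3.1)--(3.2,4)--(5,4)--cycle;
\draw (0,0)--(0,4);
\draw (3.2,4)--(1.4,4)--(2,3.4)--cycle;
\draw (3,2.1)--(1.7,2);
\draw[dashed] (0,0)--(5,0) (3.6,.5)--(0,.8) (3.6,1.2)--(0,.8)
  (1.7,2)--(0,1.6) (1.7,2)--(0,2.4) (2.8,3.1)--(0,2.4)
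  (2,3.4)--(0,3.2) (1.4,4)--(0,4);
\draw[line width=2pt] (3.6,1.2)--(5,1.6) (2.8,3.1)--(3.2,4);
\foreach \p in {(0,0),(0,.8),(0,1.6),(0,2.4),(0,3.2),(0,4),(5,0),(5,1.6),
  (5,4),(3.6,.5),(3.6,1.2),(3,2.1),(2.8,3.1),(3.2,4),(1.4,4),(2,3.4),(1.7,2)}
  \node[circle,fill,inner sep=1.3pt] at \p {};
\node[left] at (0,0) {$u$};       \node[left] at (0,4) {$x=q$};
\node[left] at (0,2) {$Q$};       \node[right] at (5,0) {$w=s$};
\node[right] at (5,1.6) {$s_1$};  \node[right] at (5,4) {$y=t$};
\node[right] at (5,2.8) {$S$};    \node[above] at (3.2,4) {$c$};
\node[above] at (1.4,4) {$z$};    \node[below] at (2.5,0) {$\alpha$};
\node at (4.4,.8) {$K_1$};        \node at (4.1,2.9) {$K_2$};
\node at (3.85,1.55) {$\alpha_1$};\node at (3.3,3.45) {$\alpha_2$};
\end{tikzpicture}
\caption{A sweep with $S=R$ and $Q=L$. The children are shaded and the spokes
are dashed. Two components hang at the chain, one of them at $c$.}
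\label{fig:sweep}
\end{figure}

\paragraph{The walk.}
Follow $T$ from $t$ until it first meets $Q$, and let $zq$ be the last edge
used, with $q\in Q$. The part of $Q$ between $\alpha$ and $q$ shows, by
planarity, that
\[ V(K)\cap V(C)=V(S)\cup V(T[t,z]). \]
Since $Q$ is connected and meets $C$, it lies in the outer face of $K$. The
boundary walk of that face consists of $S$ and a walk $Z$ from $s$ to $t$ that
finishes with $T[z,t]$. The walk $Z$ passes each spoke once, beginning with
$\alpha$ and ending with $zq$.

\begin{enumerate}[label=(S\arabic*),topsep=4pt]
\item\label{s:order} \emph{Spokes with the same end on $Q$ are consecutive
along $Z$.}
\end{enumerate}
To see this, contract $K$ to a vertex. Two spokes ending at $a$ then form a
closed curve that encloses the spokes between them. Suppose one of these ended
at $b\neq a$. Both ends of $Q$ are exterior, so $Q$ would have to pass through
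$a$ both before and after $b$, which is impossible.

\paragraph{The chain.}
The blocks of $K$ that contain an edge of $S$ form a \emph{chain}
$K_1,\dots,K_m$. Here $K_j$ meets $S$ in a subpath $S_j$ from $s_{j-1}$ to
$s_j$, with $s_0=s$ and $s_m=t$. If $s=t$, then $m=0$ and the chain is the
vertex $s$. Either $K_j$ is a single edge, and we put $B_j=S_j$, or $K_j$ is
bounded by a cycle $S_j\cup B_j$. In the latter case $K_j$ is the whole disk of
this cycle, because $Q$ lies outside it. Let $B$ be the path $B_1\cdots B_m$
from $s$ to $t$. A vertex of $K_j-V(B_j)$ is interior to $K_j$ or an inner
vertex of $S_j$, so all its neighbors in $H$ belong to $K_j$.

Every component of $K$ minus the chain has exactly one neighbor $v$ in the
chain. This vertex lies on $B$, and we say that the component \emph{hangs} at
$v$. The walk $Z$ follows $B$, and at each $v$ it makes a closed detour around
the components hanging there, one after another. We say that $v$ \emph{sees}
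$a\in Q$ if a spoke joins $a$ to $v$ or to a component hanging at $v$.

Let $c$ be the first vertex of $Z$ that lies on $T$, and let $Z^*$ be the part
of $Z$ up to the first occurrence of $c$. Then $Z^*\cup T[c,t]$ contains a path
from $s$ to $t$ that finishes with $T[c,t]$. This path is $B$, since $B$ is the
only $s$--$t$ path made of edges of $Z$. Hence what lies between $Z^*$ and the
final part $T[c,t]$ of $Z$ is the detour at $c$, and we get:

\begin{enumerate}[label=(S\arabic*),start=2,topsep=4pt]
\item\label{s:top} \emph{$B$ meets $T$ exactly in $B[c,t]=T[c,t]$. The
vertices after $c$ on $B$ have no spokes and no hanging components. All other
vertices of $K\cap T$ lie in a component hanging at $c$.}
\end{enumerate}
As $S$ meets $T$ only in $t$, the vertex $c$ is $t$ or an inner vertex of
$B_m$.

\paragraph{The children.}
Suppose $K_j$ is not a single edge, and write $B_j=v_0v_1\cdots v_{r+1}$ with
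$v_0=s_{j-1}$. Choose an index $i$ by the first rule that applies.
\begin{enumerate}[label=Rule \arabic*.,leftmargin=*,topsep=4pt]
\item If $c$ is an inner vertex of $B_j$, let $v_i=c$.
\item If $S=L$ and $v_1,\dots,v_r$ together see at least two vertices, let $i$
be least such that $v_1,\dots,v_i$ do so.
\item Let $i=r+1$.
\end{enumerate}
Make $K_j$ a frame with corners $v_0,v_{i-1},v_i,v_{r+1}$, so that its
prescribed edge is $\alpha_j=v_{i-1}v_i$. These frames are the \emph{children}
of the sweep. By \ref{s:top} and Rule~1:

\begin{enumerate}[label=(S\arabic*),start=3,topsep=4pt]
\item\label{s:sides} \emph{A child meets $S$ exactly in its top side, and
meets $T$ only within its right side. If it contains $c$, then $c$ is one of
its corners.}
\end{enumerate}

Now let $P_j$ be a good path of $K_j$, or $K_j$ itself if it is a single edge.
Put $P_S=P_1\cdots P_m$, or $P_S=s$ if $m=0$. This is a path from $s$ to $t$ in
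$K$, and it contains $c$.

\begin{lemma}\label{lem:sweep}
Every component $M$ of $K-V(P_S)$ is of one of three kinds.
\begin{itemize}
\item \emph{Inherited:} $M$ is a $P_j$-bridge of a child and has no neighbor
outside that child.
\item \emph{Lateral:} $M$ consists of a $P_j$-bridge whose gap lies on
$B_j-V(T)$, together with the components hanging at the gap. It has two
neighbors on $P_S$, its neighbors on $Q$ are the vertices seen from the gap,
and it contains no vertex of $C$.
\item \emph{Pendant:} $M$ hangs at a vertex of $P_S$. It contains no vertex of
$C$ unless it hangs at $c$.
\end{itemize}
For a lateral component, call the end of its gap that is nearer to $\alpha_j$
along $B_j$ its \emph{spare}. The spares are interior vertices of $H$. They are
distinct from one another and from the representatives of the paths $P_j$.
\end{lemma}

\begin{proof}
Consider a $P_j$-bridge of a child. If it has no gap, or its gap lies on $S_j$,
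then it avoids $B_j$ and is inherited. If its gap lies on $T$, then it is
inherited by \ref{s:top}. Otherwise its gap lies on $B_j$ before $c$, and it
yields a lateral component. The remaining components are pendant. Lateral and
pendant components avoid $S$. By \ref{s:top} they also avoid $T$, except for
pendant components at $c$. So, with that exception, they avoid $C$.

A spare is an inner vertex of $B_j$, so it is not on $S$. It also precedes $c$:
either it precedes its own gap, or it lies on the left side of the child, which
precedes $c$ by \ref{s:sides}. So it is not on $T$, and hence is interior.
Distinct gaps on $B_j$ have distinct spares, since no gap contains an end of
$\alpha_j$. Finally, spares lie on $B$, whereas the representatives of $P_j$
are interior to $K_j$.
\end{proof}

\subsection{Existence of the paths}\label{sec:exist}

The whole algorithm is the following procedure, which we first call on $G$.

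\begin{quote}
\textsc{Solve}(frame with corners $x,u,w,y$):
\begin{enumerate}
\item Output the edge $\alpha=uw$.
\item \emph{First sweep.} Sweep $S=R$ with $Q=L$. Output the single-edge blocks
of the chain and solve the children. This gives a path $P_R$ from $w$ to $y$.
\item \emph{Second sweep.} Sweep $S=L$ with $Q=P_R$, and proceed in the same
way. This gives a path $P_L$ from $u$ to $x$.
\end{enumerate}
\end{quote}

Children of the first sweep miss $u$, and children of the second miss $w$. So
we may assume by induction on $|V(H)|$ that the recursive calls return good
paths. The paths $P_L$ and $P_R$ are disjoint, so $P=P_L\cup\alpha\cup P_R$ is
a path from $x$ to $y$ through $\alpha$. We show that it is good.

A \emph{pocket} is a component of $H-V(L)-V(P_R)$ that has a neighbor on $L$.
Apply Lemma~\ref{lem:sweep} to the first sweep. A pocket with a neighbor on
$P_R$ lies in the graph $K$ of that sweep and is not inherited, so it is
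lateral or pendant. Therefore:
\begin{equation}\tag{$*$}\label{star}
\parbox{.85\textwidth}{\emph{A pocket has at most two neighbors on $P_R$. If it
has two, then it contains no vertex of $C$.}}
\end{equation}
A pocket with two neighbors on $P_R$ is lateral, and so it has a spare.

From now on $K$ refers to the second sweep. A $P$-bridge $M$ is either a
component of $K-V(P_L)$, or a component of $H-V(P_R)$ other than $K$. In the
latter case all its neighbors are on $P_R$, so it is one of the components that
Lemma~\ref{lem:sweep} describes for the first sweep.

\paragraph{Case 1: $M$ is inherited, in either sweep.}
It keeps its attachment points and its representative, if it has one. This is
valid because a vertex of a child that is exterior in $H$ is exterior in the
child.

\paragraph{Case 2: $M$ is lateral or pendant in the first sweep and lies
outside $K$.}
Then it has at most two attachment points, and there is nothing to prove.

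\paragraph{Case 3: $M$ is lateral in the second sweep.}
Let its gap lie on $B_j=v_0\cdots v_{r+1}$. We claim that the gap sees at most
one vertex. The vertices $v_1,\dots,v_r$ and the components hanging at them lie
in a single pocket, so by \eqref{star} they see at most two vertices. Suppose
they see two. Then $c$ is not among them, again by \eqref{star}, so Rule~2 was
applied. The vertices $v_1,\dots,v_{i-1}$ see at most one vertex by the choice
of $i$. By \ref{s:order}, the vertices $v_{i+1},\dots,v_r$ can see only the one
whose spokes come later. Since $v_i\in P$, the gap lies within one of these two
stretches, and the claim follows.

So $M$ has at most three attachment points, and it is not exterior by
Lemma~\ref{lem:sweep}. If it has three, we represent it by its spare.

\paragraph{Case 4: $M$ is pendant in the second sweep.}
It has one attachment point on $P_L$ and lies in a pocket $D$. By \eqref{star}
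it has at most three attachment points. If it has three, then it is adjacent to
both neighbors $a,b$ of $D$ on $P_R$, and it is not exterior. We represent it
by the spare of $D$, which is $a$ or $b$. No other pendant component is
adjacent to both $a$ and $b$. Indeed, $Z$ would pass all spokes of one of the
two before those of the other, contradicting \ref{s:order}. So this spare is
used only once.

\medskip
The representatives and spares from one sweep are distinct and interior by
Lemma~\ref{lem:sweep}. Those from the first sweep lie on $P_R$, and those from
the second lie on $P_L$. Hence $P$ is good, which proves the existence claims
in (a) and (b).

For (c), the sides $R$ and $T$ are the edges $wy$ and $yx$. Otherwise one of
these edges would be a chord whose ends cut off the inner vertices of a side,
contrary to corner-3-connectivity. In the outermost call, omit the first sweep
and output $P_R=wy$ instead. Then \eqref{star} holds trivially, because $P_R$
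has two vertices and $V(C)\subseteq V(L)\cup V(P_R)$. Bridges outside $K$ have
at most two attachment points, and Cases 1 and 3 are unchanged. In Case~4 at
most one component needs a representative. It is adjacent to $w$ and $y$, and
we give it $y$. With Section~\ref{sec:c3c}, this proves the existence claim
in (c).

\section{Linear-time complexity}

From now on $P$ is the path returned by the outermost call. An \emph{angle} is
a pair $(v,f)$ of a face $f$ and a vertex $v$ on it, so $f$ has $\deg(f)$
angles. We show that the running time is proportional to $|E(P)|$ plus the
number of angles scanned, and then bound that number.

\subsection{Implementation}

\paragraph{Sweeps.}
We traverse only $Z^*$. Start at $s$ with $\alpha$ as the current edge. In one
\emph{step}, turn to the next edge at the current vertex. Stay at the vertex if
this edge leads to $Q$, and cross the edge otherwise. We always turn in the
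same direction, namely the one that leads from $\alpha$ into the disk. Stop as
soon as the current vertex is on $T$.

Each step \emph{scans} one angle, and no angle is scanned twice in one sweep.
The walk stops before passing the last spoke, so all scanned angles belong to
interior faces of $H$. Thus we can work in the embedding of $G$, without
constructing $H$ or $K$.

We obtain $B[s,c]$ from $Z^*$ by starting at $s$ and always leaving a vertex
along the edge that follows its last occurrence. The vertices $s_j$ are the
vertices of $B$ on $S$. Rule~2 only involves detours made before $c$, and these
have been scanned. Given constant-time tests for membership in a side and in
$P_R$, the children are therefore found in time $O(1)$ plus $O(1)$ per step.

\paragraph{Membership tests.}
A side is stored as its two ends and an interval of an array that lists its
inner vertices. Each inner vertex has a pointer to its position, so membership
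takes constant time. Initially the array is the (cyclic) array of the outer
cycle. A sweep writes the vertices of $B[s,c]$ that are on neither $S$ nor $T$
into a new array and resets their pointers. Each side of a child is then a
subpath of $S$ or $T$, or has its inner vertices in an interval of the new
array. A call and its descendants reset only pointers of vertices interior to
its frame. So the pointers on the cycle of a frame stay valid until that frame
is solved.

We also mark both ends of every edge that is output. When a call begins, no
vertex of its frame other than $x$ and $y$ is marked. This passes to the
children, because they avoid $Q$, and children of one sweep share only vertices
$s_j$. So during the second sweep, $P_R$ consists of the marked vertices of $H$
that are not on $L$.

\paragraph{Representatives.}
After the children of a sweep have returned, pass over $Z^*$ once more. This
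finds the gaps of the lateral components, their spares, and the pendant
components before $c$, each with its neighbors on $Q$. We name a component by
one of its vertices. In the first sweep we note at each spare the other end of
its gap, so that in Case~4 we can tell which of $a,b$ is the spare.

This covers Cases 3 and 4, except for components hanging at $c$ in the second
sweep. If $c\ne x$, these lie in the pocket containing $c$, so by \eqref{star}
they need no representative. If $c=x$, those that need one are the lateral
components of the first sweep whose gap sees only $x$, and we have already
found them. For (c), where the outermost call has no first sweep, we instead
continue its second sweep to the last spoke. This costs one extra scan of the
interior faces at $w$ and $y$, which we leave out of the count below.

\subsection{Counting the scans}

\begin{lemma}\label{lem:count}
Every scanned angle belongs to a face in $F(P)$, and no angle is scanned more
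than four times.
\end{lemma}

Fix a face $f$. A sweep \emph{scans $f$} if it scans an angle of $f$, and a
call scans $f$ if one of its own two sweeps does. Write $P_I$ for the path
returned by the call $I$; it is a subpath of $P$. The lemma follows from
Claims~\ref{cl:touch}, \ref{cl:first} and~\ref{cl:second}.

\begin{claim}\label{cl:touch}
If a sweep of $I$ scans $f$, then $f$ contains a vertex of $Q$ that lies
on $P_I$.
\end{claim}

\begin{proof}
The face $f$ is an interior face of $H$ that lies in the outer face of $K$, so
its boundary cycle is not contained in $K$. This cycle has a vertex in $K$, and
hence contains a spoke. Let $a$ be the end of that spoke on $Q$. In the second
sweep, $a\in P_R\subseteq P_I$. In the first sweep, $a\in L$. If $a\notin P_I$,
then $a$ lies in an exterior $P_I$-bridge whose two attachment points are on
$L$. But a path from $a$ through $K$ to $w$ gives this bridge an attachment
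point in $K$, a contradiction.
\end{proof}

\begin{claim}\label{cl:branch}
The calls that scan $f$ lie on one branch of the recursion tree.
\end{claim}

\begin{proof}
Consider any call. Children of the same sweep have no interior face in common.
If a child of the first sweep, or a descendant of such a child, scans $f$, then
$f$ meets $P_R$ by Claim~\ref{cl:touch}. So $f$ is not an interior face of any
child of the second sweep. Hence $f$ is scanned in the subtree of at most one
child.
\end{proof}

\begin{claim}\label{cl:first}
At most three first sweeps scan $f$.
\end{claim}

\begin{proof}
Follow the branch from the root down to the deepest call that scans $f$. All
frames on the way have $f$ as an interior face. For each of them, let
$\varphi\in\{0,1,2\}$ count how many of its sides $R$ and $T$ meet $f$. By
\ref{s:sides}, when we pass to a child, the vertices of $f$ on $S$ come to lie
on the top side, and those on $T$ come to lie on the right side.

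For a child of the first sweep we have $S=R$, so $\varphi$ does not decrease. A
child of the second sweep is disjoint from $R$, so in this case $f$ misses $R$.
Again $\varphi$ does not decrease, and it increases if $f$ meets $S=L$.

Now suppose a first sweep scans $f$. Then $f$ meets $L$ by
Claim~\ref{cl:touch}. So the branch can continue only into a child of the
second sweep, and $\varphi$ increases. This happens at most twice above the
deepest call.
\end{proof}

\begin{claim}\label{cl:second}
An angle $(v,f)$ is scanned by at most one second sweep.
\end{claim}

\begin{proof}
Otherwise, by Claim~\ref{cl:branch}, it is scanned by the second sweeps of a
call $I$ and of a proper ancestor $A$. Let $L$ and $P_R$ refer to $A$. The face
$f$ meets $P_R$ by Claim~\ref{cl:touch}, so $I$ lies below the first sweep of
$A$. Hence $P_I\subseteq P_R$, and the frame of $I$ is disjoint from $L$.

The vertex $v$ lies on the walk $Z^*$ of the second sweep of $I$. So it is on
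$P_I$, or in a lateral component of that sweep, or in a pendant component that
hangs before $c$. By Lemma~\ref{lem:sweep}, such a component avoids the cycle
of the frame of $I$, so all its neighbors in $G$ are on $P_I$. In every case,
$v$ cannot be reached from $L$ in $G-V(P_R)$. So the second sweep of $A$ never
visits $v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence was shown in Section~\ref{sec:exist}. Put
$\Delta=\sum_{f\in F(P)}\deg(f)$. By Lemma~\ref{lem:count}, all sweeps together
take at most $4\Delta$ steps. Every call and every single-edge block outputs
its own edge of $P$. So there are at most $|E(P)|$ of them, and
$|E(P)|\le\Delta$ because each edge of $P$ lies on a face in $F(P)$. The total
time is therefore $O(\Delta)$, and $\Delta\le 2|E(G)|=O(n)$.
\end{proof}

\section{Applications}

The theorem of Chiba and Nishizeki \cite{CN89}, that a Hamiltonian cycle of a
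4-connected planar graph can be found in linear time, follows at once. Take an
exterior edge $xy$, another exterior edge $\alpha$, and a good path $P$.
Suppose there is a $P$-bridge. Its at most three attachment points cannot
separate the graph, so they make up all of $V(P)$. Since $P$ contains at least
three corners, the bridge has three attachment points and all are exterior.
This leaves it without a representative. So $P$ together with $xy$ is a
Hamiltonian cycle.

Biedl and Kindermann \cite{BK19} also use their paths to find 2-walks and
spanning trees of maximum degree three in linear time. Those applications need
a further amortization over nested bridges, which we do not revisit here.

\section{Outlook}

We have shown that Thomassen's construction, carried out by boundary walks that
stop at the top side, finds Tutte paths in linear time in spite of its
overlapping subproblems. Our analysis needs both ends of the path to be
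exterior. Thomassen \cite{Tho83} and Sanders \cite{San97} allow one and two
interior ends, respectively, and their paths can be found in quadratic time
\cite{SS18b}. It would be interesting to know whether sweeps give linear time
for these as well, which would answer a question from \cite{BK19}.

\end{document}
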